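\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\zo}{\{0,1\}}
\newcommand{\Dec}{\operatorname{Dec}}
\DeclareMathOperator*{\E}{\mathbf{E}}

\begin{document}
\title[Perfect secret sharing in constant depth]
{Perfect Secret Sharing in Constant Depth\\ with Near-Linear Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A secret sharing scheme is \emph{perfectly $t$-private} if the joint
distribution of any $t$ shares does not depend on the secret. For every
$\delta>0$, we construct a perfectly $n^{1-\delta}$-private scheme for $n$
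parties, with one-bit shares, in which both sharing and reconstruction are
performed by constant-depth circuits of polynomial size ($\AC$). The best
previous threshold was $\Omega(\sqrt n)$, due to Bogdanov, Ishai, Viola, and
Williamson (CRYPTO 2016). Larger thresholds were known only with statistical
privacy or without a bound on the complexity of the dealer.

The scheme comes in two forms.
\begin{enumerate}
\item Both procedures can have depth two. Each share is a decision tree of
polynomial size, and each bit of an $n^{1-\delta}$-bit secret is recovered,
with inverse-polynomial error, by a monotone DNF formula of constant width.
\item In larger constant depth, a one-bit secret can be recovered with zero
error, even after a constant fraction of the shares are corrupted. Here the
dealer aborts with probability at most $2^{-n}$, independently of the secret.
\end{enumerate}
The proof is elementary and uses probability distributions throughout, with
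no signed correction terms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Secret sharing, introduced by Shamir~\cite{Sha} and Blakley~\cite{Bla}, is
one of the basic primitives of cryptography. We consider schemes in which
each of $n$ parties receives a single bit. A \emph{dealer} is a randomized
map from secrets $x\in\zo^s$ to vectors of shares in $\zo^n$. It is
\emph{perfectly $t$-private} if, for every set of at most $t$ parties, the
distribution of their shares is the same for all $x$. A \emph{reconstruction
procedure} receives all $n$ shares and must output $x$. Perfect privacy, unlike
its statistical relaxation, automatically extends to an adversary who chooses
the $t$ parties adaptively.

The standard schemes rely on linear algebra, which is out of reach for $\AC$,
the class of polynomial-size constant-depth circuits with unbounded fan-in.
There is also a more fundamental obstacle. In those schemes, small sets of
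shares are uniformly distributed, and polylogarithmic independence fools
$\AC$ by the theorems of Bazzi~\cite{Baz} and Braverman~\cite{Bra}.
Nevertheless, Bogdanov, Ishai, Viola, and Williamson~\cite{BIVW} showed that
secret sharing in $\AC$ is possible. They observed that a function can
reconstruct a perfectly $t$-private secret with constant advantage precisely
when its approximate degree, for a suitable constant error, exceeds $t$. They
also showed how to generate the shares in $\AC$ when that function is OR. The
resulting threshold is $t=\Omega(\sqrt n)$. Bogdanov et al.~\cite{BDFIKS}
later obtained the same threshold with a dealer made up of polynomial-size
decision trees.

How close to $n$ can the threshold be? Two lines of work go past $\sqrt n$,
each by dropping one requirement. Cheng, Ishai, and Li~\cite{CIL} achieve a
linear threshold with both procedures in $\AC$, but with statistical privacy.
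The degree lower bounds of Bun and Thaler~\cite{BT}, Sherstov and
Wu~\cite{SW}, and Sherstov~\cite{She} give perfect $n^{1-\delta}$-privacy
with reconstruction in $\AC$, but they do not provide an efficient dealer. To
our knowledge, $\sqrt n$ has remained the best threshold for the original
problem. We raise it to $n^{1-\delta}$ for every $\delta>0$.

\subsection{Secret sharing in depth two}

In all our results, the dealer's only source of randomness is a string of
fair coins. \emph{Explicit} means constructible in time polynomial in $n$.

\begin{thm}[Main result]\label{thm:main}
Fix constants $\delta\in(0,1)$ and $C\ge1$. For all large $n$, there is an
explicit scheme that shares a secret of $\lceil n^{1-\delta}\rceil$ bits
among $n$ parties, with one-bit shares, such that:
\begin{enumerate}
\item the dealer is perfectly $n^{1-\delta}$-private;
\item each share is computed from the secret and the coins by a decision tree
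of size $n^{O(1)}$;
\item each output bit of the reconstruction procedure is a monotone DNF
formula of width $O(1)$ in the shares, and every secret is recovered in full
with probability at least $1-n^{-C}$.
\end{enumerate}
\end{thm}

A decision tree of polynomial size is both a DNF and a CNF formula of
polynomial size, so the whole scheme has depth two. The depth of
reconstruction is optimal: AND and OR have approximate degree
$O(\sqrt n)$~\cite{NS}, which limits the threshold at depth one to
$O(\sqrt n)$. Inverse-polynomial error is also necessary for DNF formulas of
constant width. Suppose that such a formula has $M$ terms and recovers a bit
with error $\varepsilon$. When the bit is $1$, some term holds with
probability at least $(1-\varepsilon)/M$. By privacy, it holds with the same
probability when the bit is $0$. Hence $\varepsilon\ge1/(M+1)$.

\subsection{Zero-error and robust reconstruction}

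With more depth, the reconstruction error can be removed. We allow the dealer
to \emph{abort}, because it must sample exactly from distributions whose
probabilities are not dyadic.

\begin{thm}\label{thm:zero}
For every constant $\delta\in(0,1)$, there is a constant $\eta>0$ such that
the following holds for all large $n$. There are distributions $\mu_0,\mu_1$
on $\zo^n$ such that:
\begin{enumerate}
\item $\mu_0$ and $\mu_1$ have the same marginal on every set of at most
$n^{1-\delta}$ coordinates;
\item an explicit $\AC$ circuit, given $b\in\zo$ and fair coins, aborts with
probability at most $2^{-n}$, on an event that depends only on the coins;
conditioned on not aborting, its output has distribution exactly $\mu_b$;
\item an explicit $\AC$ circuit outputs $b$ on every string within Hamming
distance $\eta n$ of the support of $\mu_b$.
\end{enumerate}
\end{thm}

A dealer that aborts can start over without revealing anything.
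Alternatively, it can hand out all-zero shares. This preserves perfect
privacy and introduces error at most $2^{-n}$. The same construction handles
long secrets with very small error.

\begin{thm}\label{thm:long}
For every constant $\delta\in(0,1)$ and all large $n$, there is an explicit,
perfectly $n^{1-\delta}$-private scheme for secrets of
$\lceil n^{1-\delta}\rceil$ bits, with $n$ one-bit shares, sharing and
reconstruction in $\AC$, and reconstruction error $\exp(-n^{\Omega(1)})$.
\end{thm}

These theorems determine the exponent of the best privacy threshold in $\AC$.
They do not give a linear threshold, since the degree of the polynomial that
bounds the circuit size grows with $1/\delta$, as does the depth in
Theorems~\ref{thm:zero} and~\ref{thm:long}. A linear threshold would require
an $\AC$ function of linear approximate degree, and we do not know whether
one exists.

\subsection{Previous approaches}

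The lower bounds in~\cite{BT,SW,She} are proved by iterated hardness
amplification. Bun and Thaler~\cite{BT} encode each input bit by a string
that is usually sparse, and then replace the encoded input by the list of its
nonzero positions. Sherstov~\cite{She} encodes symbols from a large alphabet
by distributions that are indistinguishable by low-degree polynomials and
have constant Hamming weight except with inverse-polynomial probability.
Iterating such encodings gives a DNF formula of constant width.

Sparsity holds only with high probability in these constructions, and a dense
outcome does not fit in the space available for the next round. Discarding
the dense outcomes would destroy exact indistinguishability. They are
cancelled instead, by adding a signed corrector~\cite{RS} for each of
exponentially many points. The distributions of the shares are then the
positive and negative parts of the resulting function. This is enough for a
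lower bound, but it does not tell the dealer how to sample.

\subsection{Our proof}

We apply a constant number of rounds of encoding. Each round multiplies the
privacy threshold by $S=n^{\Theta(\delta)}$, up to a fixed target $d$, and
multiplies the length by at most a polylogarithmic factor. A round has three
steps.

First, each of the $N$ input symbols becomes a multiset, which we call a
\emph{packet}. With probability $1-\epsilon$ the packet is \emph{light} and
consists of $k=O(1)$ additive shares of the symbol. Otherwise it is
\emph{heavy} and has at most $kS^3$ elements. The heavy packets are designed
so that the moments of order at most $S$ do not depend on the symbol. The use
of encodings with these properties, and their iteration to obtain a
constant-width formula, are due to Sherstov~\cite{She}. We give a direct
construction that is easy to sample.

Second, we correlate the choices between light and heavy. Since
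$\epsilon\le1/N$, they can be made exactly $d$-wise independent in such a way
that \emph{at most $d$ packets are ever heavy}. A polynomial of degree $d$
cannot tell these choices from independent ones. The total size of the
packets is now $O(N)$ with probability $1$, so there is nothing to correct.
The same cap bounds the number of decoding errors in the worst case, which is
the source of Theorem~\ref{thm:zero}.

Third, we pool the packets and output their elements in random order, or
output independent samples from the pool. Any $t$ output symbols then reveal
only a polynomial of degree $t$ in the multiplicities, as in the
symmetrization arguments of Ambainis~\cite{Amb} and Bun and Thaler~\cite{BT}.
Each of its monomials has degree greater than $S$ in at most $t/S$ packets,
and the remaining packets reveal nothing. The combination of additive sharing
with shuffling also appears, for a different purpose, in the work of Ishai et
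al.~\cite{IKOS}.

We use no degree lower bound as a black box. Theorems~\ref{thm:main}
and~\ref{thm:zero} imply the known $\Omega(n^{1-\delta})$ bounds on
approximate degree~\cite{She} and threshold degree~\cite{SW}, respectively.
Our contribution is that a constant-depth dealer can attain them.

\section{Preliminaries}

\subsection{General notation}

We write $[n]=\{1,\dots,n\}$ and $\mathbb N=\{0,1,2,\dots\}$. Logarithms are
to base~$2$. The falling factorial is $(x)_j=x(x-1)\cdots(x-j+1)$. An
alphabet of size $q$ is identified with the group $\mathbb Z_q$ by numbering
its symbols. Circuits represent symbols in binary. We freely use the facts
that $\AC$ circuits can compare integers, look up an entry of an array, and
compute any function of $O(\log n)$ bits.

\subsection{Degree and hiding channels}

The \emph{degree} of a function $f\colon\Sigma^N\to\mathbb R$ is the least
integer $t\ge0$ such that $f$ is a sum of functions that depend on at most
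$t$ coordinates each. Equivalently, $f$ is a linear combination of indicators
of events that prescribe the symbols in at most $t$ positions. The degree of
a product is at most the sum of the degrees. For polynomials in real
variables, degree means total degree as usual.

A \emph{channel} $K\colon\Sigma^N\to\Gamma^{N'}$ is a randomized map.
Channels are composed using independent randomness.

\begin{defn}
Let $d,S\ge1$. A channel $K$ is \emph{$(d,S)$-hiding} if, for every function
$f$ of degree $t\le d$, the function $v\mapsto\E f(K(v))$ has degree at most
$t/S$.
\end{defn}

\begin{prop}\label{prop:compose}
Let $K$ be a composition of $L$ channels that are $(d,S)$-hiding, where
$S^L>d$. Then the joint distribution of any $d$ or fewer symbols of $K(v)$
does not depend on $v$.
\end{prop}

\begin{proof}
Let $f$ be the indicator of an event determined by at most $d$ output
symbols. Apply the definition to the $L$ channels in turn, starting with the
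last. It follows that $v\mapsto\E f(K(v))$ has degree at most $d/S^L<1$, and
is therefore constant.
\end{proof}

\subsection{Exact sampling}

A \emph{$\lambda$-sampler} for a distribution $\mu$ is a function of fair
coins that fails with probability at most $2^{-\lambda}$ and, conditioned on
not failing, has distribution exactly $\mu$. Samplers that use disjoint coins
remain independent when we condition on none of them failing. The next lemma
is standard; cf.~Knuth and Yao~\cite{KY}.

\begin{lem}\label{lem:tree}
Let $\mu$ be a distribution on $s$ points whose probabilities are multiples
of $1/B$, for an integer $B$. For every integer $\lambda\ge1$, some decision
tree of size $O(s(\lambda+\log B))$ is a $\lambda$-sampler for $\mu$.
\end{lem}

\begin{proof}
Put $b=\lambda+\lceil\log B\rceil$. Partition $\{0,\dots,2^b-1\}$ into an
interval of length $\lfloor2^b/B\rfloor B\mu(y)$ for each point $y$, followed
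by an interval of length less than $B$ that stands for failure. Read a random
$b$-bit integer, most significant bit first, until its interval is
determined. Each internal node of this tree is a prefix of the first element
of some interval. Thus there are at most $(s+1)b$ internal nodes.
\end{proof}

The constant-depth generation of permutations goes back to Matias and
Vishkin~\cite{MV} and Hagerup~\cite{Hag}; see Viola~\cite{Vio}. We include
the argument because we need the output to be exactly uniform.

\begin{lem}\label{lem:perm}
The uniform distribution on permutations of $[N]$, written as tables of
values, has an explicit $\lambda$-sampler of constant depth and size
polynomial in $N$ and $\lambda$.
\end{lem}

\begin{proof}
Give each $i\in[N]$ a random key of $\lambda+2\lceil\log N\rceil$ bits, and
fail if two keys are equal. Otherwise, the keys define a uniformly random
ordering of $[N]$. Call $i$ a \emph{leader} if it is smaller than every
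element that precedes it. Cut the ordering before each leader, and read each
segment as a cycle. This is a bijection from orderings to permutations: its
inverse writes each cycle with its least element first and lists the cycles
in decreasing order of their least elements.

The image of $i$ is its successor in the ordering, if the successor exists
and is not a leader. Otherwise, the image is the last leader at or before
$i$. These conditions can be written with a constant number of quantifiers
over $[N]$ applied to comparisons of keys and of indices.
\end{proof}

\subsection{Approximate counting}

The following is the only result that our proofs take from the literature.

\begin{fact}[Ajtai~\cite{Ajt83,Ajt93}]\label{fact:ajtai}
For all constants $0\le\alpha<\beta\le1$, there are explicit $\AC$ circuits
on $N$ bits that output $0$ on inputs of Hamming weight at most $\alpha N$
and output $1$ on inputs of Hamming weight at least $\beta N$.
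\end{fact}

\section{Sparse encodings}\label{sec:sparse}

In this section we encode a single symbol, and then show how to cap the
number of heavy encodings. Fix integers $S\ge2$ and $k\ge1$, and an alphabet
$\Sigma=\mathbb Z_q$.

\subsection{An interpolation formula}

We express $p(1)-p(0)$ as a small multiple of a difference of two averages of
$p$. The interpolation nodes are scaled squares, as in \v{S}palek's dual
polynomial for OR~\cite{Spa}.

\begin{lem}\label{lem:interp}
There are a number $\gamma\in(0,4/S)$ and a random pair $(\tau_0,\tau_1)$ of
integers in $\{0,\dots,S^3\}$ such that
\begin{equation}\label{eq:interp}
p(1)-p(0)=\gamma\,\E[p(\tau_0)-p(\tau_1)]
\end{equation}
for every univariate polynomial $p$ of degree at most $S$. The number
$\gamma$ and all probabilities are rational and computable in time polynomial
in $S$.
\end{lem}

\begin{proof}
Let $x_j=Sj^2$ for $j=0,\dots,S$. Lagrange interpolation gives
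\[
p(1)=\sum_{j=0}^S\ell_j\,p(x_j),\qquad
\ell_j=\prod_{i\ne j}\frac{1-x_i}{x_j-x_i}.
\]
The $\ell_j$ are nonzero and sum to $1$. Consequently,
\begin{equation}\label{eq:lagrange}
p(1)-p(0)=\sum_{j=1}^S\ell_j\,(p(x_j)-p(0)).
\end{equation}
For $j\ge1$, separate the factor $i=0$ and use $|1-x_i|\le x_i$ in the
others:
\[
|\ell_j|\le\frac1{Sj^2}\prod_{i\in[S]\setminus\{j\}}\frac{i^2}{|j^2-i^2|}
=\frac1{Sj^2}\cdot\frac{2\,(S!)^2}{(S-j)!\,(S+j)!}\le\frac2{Sj^2}.
\]
Hence $\gamma=\sum_{j=1}^S|\ell_j|$ lies in $(0,4/S)$. Pick $j\in[S]$ with
probability $|\ell_j|/\gamma$. Let $(\tau_0,\tau_1)$ be $(x_j,0)$ if
$\ell_j>0$, and $(0,x_j)$ otherwise. Then \eqref{eq:lagrange}
becomes~\eqref{eq:interp}.
\end{proof}

\subsection{Light and heavy packets}

A \emph{packet} is a multiset of pairs $(r,u)\in[k]\times\Sigma$. We identify
it with its vector of multiplicities in $\mathbb N^{[k]\times\Sigma}$, and
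write $e_{r,u}$ for the unit vectors. A \emph{seed} $\omega$ consists of the
following independent random variables:
\begin{enumerate}
\item uniform symbols $u_1,\dots,u_{k-1},y\in\Sigma$;
\item uniform bits $c_1,\dots,c_{k-1}$;
\item for each $r\in[k]$, a copy $(\tau_{r,0},\tau_{r,1})$ of the pair in
Lemma~\ref{lem:interp}.
\end{enumerate}
For $s\in\Sigma$, define the \emph{light packet}
\[
A(s,\omega)=\sum_{r=1}^k e_{r,u_r},
\qquad\text{where } u_k=s-u_1-\dots-u_{k-1}.
\]
Define the \emph{heavy packet}
\[
B(s,\omega)=\sum_{r=1}^k\tau_{r,c_r}\,e_{r,u_r},
\qquad\text{where } u_k=y-u_1-\dots-u_{k-1},
\]
and where the bit $c_k$ is chosen so that $c_1+\dots+c_k$ is odd if and only
if $y=s$. A light packet has $k$ elements, and a heavy packet has at most
$kS^3$. Put
\begin{equation}\label{eq:eps}
\theta=\frac{q\,(2\gamma)^k}{2},\qquad
\epsilon=\frac{\theta}{1+\theta}\le q\left(\frac8S\right)^k.
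\end{equation}
Let $\Lambda_s$ be the distribution of a packet that equals $A(s,\omega)$
with probability $1-\epsilon$ and $B(s,\omega)$ with probability $\epsilon$,
the choice being independent of $\omega$.

\begin{lem}\label{lem:moments}
For every polynomial $P$ of degree at most $S$, the expectation
$\E_{z\sim\Lambda_s}P(z)$ does not depend on $s$.
\end{lem}

\begin{proof}
We must show that $\E P(A(s,\omega))+\theta\E P(B(s,\omega))$ does not depend
on $s$. By linearity, assume that $P(z)=\prod_{r=1}^kP_r(z_r)$, where
$z_r\in\mathbb N^\Sigma$ is the $r$-th block of $z$ and $\deg P_r\le S$. Let
$p_{r,u}(x)$ be the value of $P_r$ on the vector with $x$ in coordinate $u$
and zeros elsewhere. Define
\[
\Delta_r(u)=p_{r,u}(1)-p_{r,u}(0),\qquad
\Phi(s)=\E\Bigl[\,\prod_{r=1}^k\Delta_r(u_r)\Bigm|u_1+\dots+u_k=s\Bigr],
\]
where the expectation is over uniform $u_1,\dots,u_k$.

For the light packet, $p_{r,u}(0)=P_r(0)$ gives
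\[
P(A(s,\omega))=\prod_{r=1}^k\bigl(P_r(0)+\Delta_r(u_r)\bigr).
\]
Expand the product. Any $k-1$ of the $u_r$ are uniform and independent, so
only the term containing all $k$ factors $\Delta_r$ can have an expectation
that depends on $s$. Thus
\begin{equation}\label{eq:light}
\E P(A(s,\omega))=\kappa+\Phi(s),
\end{equation}
with $\kappa$ independent of $s$.

For the heavy packet, let
$G_r(u)=\frac12\E[p_{r,u}(\tau_0)+p_{r,u}(\tau_1)]$.
Lemma~\ref{lem:interp} gives
\[
\E p_{r,u}(\tau_c)=G_r(u)+(-1)^c\,\frac{\Delta_r(u)}{2\gamma},
\qquad c\in\zo.
\]
Condition on $y$ and $u_1,\dots,u_k$. The bits $c_1,\dots,c_k$ are then
uniform subject to their parity. Therefore $\prod_{r\in T}(-1)^{c_r}$ has
mean zero unless $T=\varnothing$ or $T=[k]$. The conditional expectation of
$P(B(s,\omega))$ is accordingly
\[
\prod_{r=1}^kG_r(u_r)\ \pm\ \frac1{(2\gamma)^k}\prod_{r=1}^k\Delta_r(u_r),
\]
with the minus sign exactly when $y=s$. The distribution of
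$(y,u_1,\dots,u_k)$ does not depend on $s$. Averaging over it, we obtain
\begin{equation}\label{eq:heavy}
\E P(B(s,\omega))
=\kappa'+\frac1{q(2\gamma)^k}\Bigl(\sum_{y\in\Sigma}\Phi(y)-2\Phi(s)\Bigr)
=\kappa''-\frac{\Phi(s)}{\theta},
\end{equation}
with $\kappa',\kappa''$ independent of $s$. The lemma follows from
\eqref{eq:light} and~\eqref{eq:heavy}.
\end{proof}

\subsection{Capping the number of heavy packets}

Exchangeable bits with bounded independence are governed by a moment problem
for their sum; see, e.g.,~\cite{BGP}. For rare events, that problem has a
simple solution with small support.

\begin{lem}\label{lem:cap}
Let $1\le d\le N$ be integers and let $0\le\epsilon\le1/N$. The formula
\begin{equation}\label{eq:cap}
\Pr[H=h]=\binom Nh\epsilon^h\sum_{i=0}^{d-h}\binom{N-h}{i}(-\epsilon)^i,
\qquad h=0,\dots,d,
\end{equation}
defines a random variable $H\in\{0,\dots,d\}$ with the following properties.
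\begin{enumerate}
\item If $J$ is a uniformly random $H$-element subset of $[N]$, then any $d$
of the events $\{j\in J\}$ are independent, and each has probability
$\epsilon$.
\item $\Pr[H\ge t]\le(\epsilon N)^t$ for every integer $t\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
The terms of the sum in \eqref{eq:cap} alternate in sign, begin with $1$, and
do not increase in absolute value because $\epsilon N\le1$. So the
right-hand side is nonnegative. By the identity
$\binom Nt\binom th=\binom Nh\binom{N-h}{t-h}$, it is the coefficient of
$x^h$ in
\[
g(x)=\sum_{t=0}^d\binom Nt\epsilon^t(x-1)^t.
\]
Since $g(1)=1$, these coefficients form a probability distribution, and
$g(x)=\E x^H$. Expanding at $x=1$ gives
\begin{equation}\label{eq:binmom}
\E\binom Ht=\binom Nt\epsilon^t,\qquad t=0,\dots,d.
\end{equation}
A fixed set of size $t\le d$ is therefore contained in $J$ with probability
$\E\binom Ht/\binom Nt=\epsilon^t$. Inclusion--exclusion now yields~(i).
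Part~(ii) follows from \eqref{eq:binmom} and Markov's inequality for
$t\le d$, and is trivial for $t>d$.
\end{proof}

\section{Privacy amplification}

We now build two hiding channels on $\Sigma^N$. The first can be decoded with
few errors in the worst case, and the second can be computed by decision
trees. We keep the notation $S,k,q,\epsilon$ of Section~\ref{sec:sparse} and
fix positive integers $d,R$. Both channels have output alphabet
\begin{equation}\label{eq:Gamma}
\Gamma=([N]\times[R]\times[k]\times\Sigma)\cup\{\bot\}.
\end{equation}
In a symbol $(a,\nu,r,u)$, we call $a$ the \emph{address} and $\nu$ the
\emph{tag}. To \emph{label} a packet with $(a,\nu)$ is to replace each of its
elements $(r,u)$ by $(a,\nu,r,u)$.

\subsection{Amplification by shuffling}

Assume that
\begin{equation}\label{eq:hyp1}
dS^3\le N,\qquad \epsilon N\le1.
\end{equation}
On input $v\in\Sigma^N$, the \emph{shuffling channel} does the following.
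\begin{enumerate}
\item Draw $H$ and $J\subseteq[N]$ as in Lemma~\ref{lem:cap}, together with
independent seeds $\omega_1,\dots,\omega_N$.
\item Let $z_a=B(v_a,\omega_a)$ for $a\in J$, and $z_a=A(v_a,\omega_a)$ for
$a\notin J$. Label $z_a$ with $(a,1)$.
\item Pool the labeled packets, add copies of $\bot$ until there are exactly
$2kN$ symbols, and output these symbols in uniformly random order.
\end{enumerate}
The last step is always possible, since the packets have at most
$kN+dkS^3\le2kN$ elements in total.

Define $\Dec\colon\Gamma^{2kN}\to\Sigma^N$ as follows. For $a\in[N]$ and
$r\in[k]$, let $u_{a,r}$ be the last component of the first symbol in $w$ of
the form $(a,*,r,*)$, or $0$ if there is none. Set
$\Dec(w)_a=u_{a,1}+\dots+u_{a,k}$.

\begin{thm}\label{thm:shuffle}
Under assumption~\eqref{eq:hyp1}:
\begin{enumerate}
\item the shuffling channel is $(d,S)$-hiding;
\item in every execution on input $v$, and for every $w'$ that differs from
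the output in at most $e$ positions, $\Dec(w')$ differs from $v$ in at most
$H+2e$ positions.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By linearity, it is enough to consider an event that prescribes the
symbols in $t\le d$ positions. Suppose that it prescribes $\sigma\in\Gamma$
in $t_\sigma$ positions, and let $Z_\sigma$ be the multiplicity of $\sigma$
in the padded pool. Given the packets, the event has probability
\[
\frac1{(2kN)_t}\prod_{\sigma\in\Gamma}(Z_\sigma)_{t_\sigma}.
\]
Every $Z_\sigma$, including $Z_\bot$, is an affine function of
$(z_1,\dots,z_N)$. The probability is therefore a polynomial of degree at
most $t$ in the packets, with coefficients independent of $v$.

Consider one of its monomials, $\prod_{a\in T}P_a(z_a)$, where each $P_a$ is
a nonconstant monomial. Then $|T|\le\sum_a\deg P_a\le t\le d$. By
Lemma~\ref{lem:cap}(i), the packets $z_a$ for $a\in T$ are independent, with
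distributions $\Lambda_{v_a}$. The monomial thus has expectation
\[
\prod_{a\in T}\ \E_{z\sim\Lambda_{v_a}}P_a(z).
\]
By Lemma~\ref{lem:moments}, a factor can depend on $v_a$ only if
$\deg P_a>S$. There are at most $t/S$ such factors, which proves~(i).

(ii) Each changed position involves at most two addresses, those of the old
and the new symbol. Let $a\notin J$ be an address that is not involved in any
change. The symbols of $w'$ with address $a$ are exactly the $k$ elements of
the labeled light packet for $v_a$. Hence $\Dec(w')_a=v_a$.
\end{proof}

\subsection{Amplification by sampling}

To obtain decision trees, we replace the random subset and the random
ordering by independent choices. Let $\lambda\ge1$ be an integer, put
$M=\lambda N$, and assume that
\begin{equation}\label{eq:hyp2}
dS^3\le M,\qquad \epsilon M\le1.
\end{equation}
On input $v\in\Sigma^N$, the \emph{sampling channel} does the following. Each
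draw uses its own coins and a $\lambda$-sampler from Lemma~\ref{lem:tree}.
\begin{enumerate}
\item Draw $H$ as in Lemma~\ref{lem:cap}, with $M$ in place of $N$. If the
draw fails, output $\bot$ in every position.
\item For each $j\in[M]$, draw a triple $(a_j,\nu_j,\omega_j)$ consisting of
a uniform address, a uniform tag, and a seed, all independent. If the draw
fails, packet $j$ is empty. Otherwise, it is $B(v_{a_j},\omega_j)$ for
$j\le H$ and $A(v_{a_j},\omega_j)$ for $j>H$, labeled with $(a_j,\nu_j)$.
\item Place the packets in an array of $2kM$ cells, as described below.
\item For each of $2k\lambda M$ output positions, draw a uniform cell and
output its content. If the draw fails, output $\bot$ in that position.
\end{enumerate}
The array has a \emph{light cell} for each $(j,r)\in[M]\times[k]$, a
\emph{heavy cell} for each $(j,r,i)\in[d]\times[k]\times[S^3]$, and enough
unused cells to bring the total to $2kM$. If packet $j$ is light, its element
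from block $r$ goes in cell $(j,r)$. If packet $j$ is heavy, the $i$-th copy
of its element from block $r$ goes in cell $(j,r,i)$, provided that this copy
exists. Every other cell contains $\bot$.

\begin{defn}\label{def:represent}
A string $w$ over $\Gamma$ \emph{represents} $v\in\Sigma^N$ if the following
holds for all $a\in[N]$ and $s\in\Sigma$: we have $v_a=s$ if and only if
there are $\nu,u_1,\dots,u_k$ with $u_1+\dots+u_k=s$ such that each of the
symbols $(a,\nu,r,u_r)$, $r\in[k]$, occurs in $w$.
\end{defn}

\begin{thm}\label{thm:sample}
Under assumption~\eqref{eq:hyp2}:
\begin{enumerate}
\item the sampling channel is $(d,S)$-hiding;
\item on every input $v$, its output represents $v$ except with probability
at most
\[
\epsilon M+\frac{M^2}{R}+6k\lambda M2^{-\lambda};
\]
\item each output symbol can be computed by running at most three samplers,
chosen adaptively, and then reading at most one input symbol.
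\end{enumerate}
\end{thm}

\begin{proof}
(i) Fix an event that prescribes the symbols in $t\le d$ positions. The case
in which the draw of $H$ fails contributes a constant to its probability, so
condition on the success of that draw. Let $Z^{(j)}$ be the vector of
multiplicities of labeled packet $j$, indexed by $\Gamma\setminus\{\bot\}$,
and let $Z=\sum_jZ^{(j)}$. Given the array, the output symbols are
independent. Each equals $\sigma\ne\bot$ with probability $\beta Z_\sigma$,
and equals $\bot$ with probability $1-\beta\sum_\sigma Z_\sigma$, for a fixed
number $\beta$. The conditional probability of our event is thus a polynomial
of degree at most $t$ in $Z$.

The $M$ draws in step~(ii) are independent and identically distributed, and
$Z$ is symmetric in the packets. Hence the distribution of $Z$ does not
change if the set $[H]$ of heavy indices is replaced by a uniformly random
$H$-element subset of $[M]$. Make this replacement, and expand the polynomial
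into monomials $\prod_{j\in T}P_j(Z^{(j)})$, where
$|T|\le\sum_j\deg P_j\le t$. By Lemma~\ref{lem:cap}(i), such a monomial has
expectation $\prod_{j\in T}g_j(v)$, with
\[
g_j(v)=\varphi P_j(0)+(1-\varphi)\E_{a,\nu}\ \E_{z\sim\Lambda_{v_a}}
P_j\bigl(z\text{ labeled with }(a,\nu)\bigr).
\]
Here $\varphi$ is the failure probability of a draw in step~(ii). The
function $g_j$ is an average of functions of one coordinate of $v$, so it has
degree at most $1$. Labeling is a linear map on multiplicity vectors.
Therefore Lemma~\ref{lem:moments} shows that $g_j$ is constant whenever
$\deg P_j\le S$. At most $t/S$ factors are nonconstant, and the product has
degree at most $t/S$.

(ii) Suppose that no draw fails, $H=0$, the tags are distinct, every address
is chosen in step~(ii), and every light cell is chosen in step~(iv). Then the
symbols other than $\bot$ that occur in the output are exactly the elements
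of the $M$ labeled light packets. Symbols with the same tag come from the
same packet, and every address has a packet. So the output represents $v$.

Some draw fails with probability at most $(1+M+2k\lambda M)2^{-\lambda}$.
Conditioned on no failure, the other four requirements are violated with
probabilities at most
\[
\epsilon M,\qquad \frac{M^2}{R},\qquad Ne^{-\lambda},\qquad kMe^{-\lambda},
\]
respectively. The union bound gives the claim.

(iii) Run the samplers for $H$ and for the cell. If the cell belongs to
packet $j$, run the sampler for $(a_j,\nu_j,\omega_j)$ and read $v_{a_j}$.
These data determine the output symbol.
\end{proof}

\subsection{Specializing the parameters}\label{sec:param}

Fix $\delta\in(0,1)$ and an integer $C\ge1$. Define the constants
\begin{gather*}
D=\lceil12/\delta\rceil,\qquad L=D-2,\qquad F=2C+5,\\
Q=DL(F+3)+1,\qquad k=2Q+2DF.
\end{gather*}
Given a large integer $n$, let $S$ be the largest power of $2$ with
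$S^{D+3}\le n$, and put
\[
m=S^D,\qquad d=S^{D-3},\qquad R=m^F,\qquad \lambda=(\log m)^2.
\]
All inequalities below hold for sufficiently large $n$. Since
$n<(2S)^{D+3}$ and $(D-3)/(D+3)>1-\delta/2$, we have
\begin{equation}\label{eq:sizes}
d\ge n^{1-\delta},\qquad n\le m^2,\qquad dS^3=m,\qquad S^L>d.
\end{equation}

Start with a string $w^{(0)}\in\zo^m$. Apply $L$ shuffling channels in
succession, or $L$ sampling channels in succession, to obtain
$w^{(1)},\dots,w^{(L)}$. Write $N_i$ for the length of $w^{(i)}$ and $q_i$
for the size of its alphabet. We have $N_i=(2k)^im$ for shuffling and
$N_i=(2k\lambda^2)^im$ for sampling. In both cases,
\begin{equation}\label{eq:lengths}
m\le N_i\le Sm\le m^2.
\end{equation}
By \eqref{eq:Gamma}, we have $q_i=1+N_{i-1}Rkq_{i-1}\le m^{F+3}q_{i-1}$.
Since $q_0=2$, this gives
\begin{equation}\label{eq:alphabets}
q_i\le2m^{(F+3)L}\le S^Q.
\end{equation}
For $S\ge64$, it follows from \eqref{eq:eps} that in every round
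\begin{equation}\label{eq:epsbound}
\epsilon\le S^{Q-k/2}=m^{-F}.
\end{equation}
The number of packets in any round lies between $m$ and $m^2$. Hence
\eqref{eq:hyp1} holds in every shuffling round, and \eqref{eq:hyp2} holds in
every sampling round.

The distributions of the seeds, the triples, the cells, and the counts $H$
all have support of size $n^{O(1)}$. By Lemma~\ref{lem:interp} and equations
\eqref{eq:eps} and~\eqref{eq:cap}, their probabilities are rational numbers
computable in polynomial time. In particular, each of these distributions has
a common denominator with $n^{O(1)}$ bits. Lemma~\ref{lem:tree} therefore
gives explicit samplers of polynomial size for all of them. None of these
distributions depends on $w^{(0)}$.

\section{Main results}

\subsection{From symbols to one-bit shares}\label{sec:bits}

By \eqref{eq:alphabets}, each symbol of $w^{(L)}$ can be written as $Q$
digits in base $S$. View a digit as a vector $y\in\mathbb F_2^{\log S}$, and
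associate with it two strings of length $S$, indexed by
$x\in\mathbb F_2^{\log S}$. Its \emph{unary word} has a $1$ at $x=y$ and
zeros elsewhere. Its \emph{Hadamard word} has the bit $\langle x,y\rangle$ at
position $x$. Distinct Hadamard words differ in exactly half of their
positions. Let
\[
\rho=\left\lfloor\frac{n}{2QSN_L}\right\rfloor.
\]
By \eqref{eq:lengths}, we have $2QSN_L\le2QS^{D+2}\le n$. Hence $\rho\ge1$
and
\begin{equation}\label{eq:rho}
n\le4\rho QSN_L.
\end{equation}
The \emph{shares} consist of $\rho$ copies of the unary word and $\rho$
copies of the Hadamard word for every digit of every symbol of $w^{(L)}$,
padded with zeros to length $n$.

\begin{prop}\label{prop:private}
For either choice of channel, the joint distribution of any $d$ or fewer
shares does not depend on $w^{(0)}$.
\end{prop}

\begin{proof}
Each share is a function of one symbol of $w^{(L)}$. The $L$ channels are
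$(d,S)$-hiding by Theorem~\ref{thm:shuffle}(i) or
Theorem~\ref{thm:sample}(i), and $S^L>d$. Apply
Proposition~\ref{prop:compose}.
\end{proof}

\subsection{Secret sharing in depth two}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $C$ is an integer. Pad the secret with zeros to obtain
$w^{(0)}\in\zo^m$. Apply the $L$ sampling channels, and form the shares as in
Section~\ref{sec:bits}. Perfect $n^{1-\delta}$-privacy follows from
Proposition~\ref{prop:private} and~\eqref{eq:sizes}. Failed draws are part of
the definition of the sampling channel, so this dealer never aborts.

We next bound the size of the dealer. By Theorem~\ref{thm:sample}(iii), a
symbol of $w^{(i)}$ is computed by running at most three decision trees of
polynomial size, followed by the tree for one symbol of $w^{(i-1)}$. Each
round thus multiplies the size of the trees by $n^{O(1)}$. There are $L=O(1)$
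rounds, and each share is a function of one symbol of $w^{(L)}$. This
proves~(ii).

For reconstruction, we define a monotone formula $T_i(a,s)$ in the shares for
each level $i$, position $a\in[N_i]$, and symbol $s$ of that level. Let
$T_L(a,s)$ be the conjunction of $Q$ shares, one from a unary word for each
digit at position $a$, asserting that these digits spell $s$. For
$i=L,\dots,1$, put
\[
T_{i-1}(a,s)=\bigvee_{\nu\in[R]}\ \bigvee_{u_1+\dots+u_k=s}\
\bigwedge_{r=1}^k\ \bigvee_{p\in[N_i]}T_i\bigl(p,(a,\nu,r,u_r)\bigr).
\]
By distributivity, $T_i(a,s)$ is a monotone DNF formula of width at most
$Qk^{L-i}$. It has polynomial size and can be written down in polynomial
time. The reconstruction procedure outputs $T_0(a,1)$ as the $a$-th bit of
the secret.

Suppose that $w^{(i)}$ represents $w^{(i-1)}$ for every $i$. By
Definition~\ref{def:represent} and downward induction on $i$, the formula
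$T_i(a,s)$ is true if and only if $w^{(i)}_a=s$. The entire secret is then
recovered. By Theorem~\ref{thm:sample}(ii), \eqref{eq:lengths}, and
\eqref{eq:epsbound}, our supposition fails with probability at most
\[
L\bigl(m^{2-F}+m^{4-F}+6k\lambda m^22^{-\lambda}\bigr)
\le3Lm^{-2C-1}\le m^{-2C}\le n^{-C}.\qedhere
\]
\end{proof}

\subsection{Zero-error and robust reconstruction}

For the remaining two theorems, take $C=1$ and use the $L$ shuffling
channels. Let $H_i\le d$ be the number of heavy packets in round $i$. We
treat the dealer and the decoder in separate lemmas.

\begin{lem}\label{lem:dealer}
There is an explicit $\AC$ circuit that, given $w^{(0)}$ and fair coins,
aborts with probability at most $2^{-n}$, on an event that depends only on
the coins. Conditioned on not aborting, it generates the shares with exactly
the prescribed distribution.
\end{lem}

\begin{proof}
Consider a round with input length $N$. Use $2n$-samplers from
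Lemmas~\ref{lem:tree} and~\ref{lem:perm}, on disjoint coins, to draw $H$, the
seeds, a permutation $\sigma$ of $[N]$, and a permutation $\pi$ of $[2kN]$.
Abort if any sampler in any round fails. There are polynomially many
samplers, and none of them reads $w^{(0)}$. This gives the claim about
aborting. Conditioned on not aborting, the draws are independent and have
exactly their intended distributions.

Let $J=\{\sigma(1),\dots,\sigma(H)\}$. Form an array of $2kN$ cells with a
light cell for each $(a,r)\in[N]\times[k]$ and a heavy cell for each
$(j,r,i)\in[d]\times[k]\times[S^3]$. If $a\notin J$, cell $(a,r)$ holds the
element from block $r$ of labeled packet $a$. If $j\le H$, cell $(j,r,i)$
holds the $i$-th copy of the element from block $r$ of labeled packet
$\sigma(j)$, provided that this copy exists. All other cells hold $\bot$.
This array contains exactly the padded pool. Reordering it by $\pi$ produces
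the output of the shuffling channel.

Membership in $J$ is a disjunction of $d$ tests on $O(\log n)$ bits. Given
these tests, the content of a cell is obtained by a constant number of array
lookups and a function of $O(\log n)$ bits. Applying $\pi$ takes one more
lookup. A round is therefore in $\AC$. So is the composition of $L$ rounds
with the encoding of Section~\ref{sec:bits}.
\end{proof}

\begin{lem}\label{lem:decoder}
There is an explicit $\AC$ circuit from $\zo^n$ to $\zo^m$ with the following
property. In every execution of the $L$ shuffling channels, for every
$\eta\ge0$, and on every input within distance $\eta n$ of the shares, its
output differs from $w^{(0)}$ in at most
\begin{equation}\label{eq:errors}
2^L(H_1+\dots+H_L)+32\,\eta\,Q\,(4k)^L\,m
\end{equation}
positions.
\end{lem}

\begin{proof}
Each digit has $\rho S$ shares in its Hadamard words. Call the digit
\emph{damaged} if more than $1/8$ of them have been changed. For an undamaged
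digit, the correct value disagrees with at most $1/8$ of the received bits,
and every other value disagrees with at least $3/8$. Apply
Fact~\ref{fact:ajtai} to all $S$ candidates in parallel, and take the first
one reported to be close. This recovers every undamaged digit in $\AC$. Use a
default value if there is no candidate, or if the recovered digits do not
spell a symbol.

We obtain a string that differs from $w^{(L)}$ in $e_L$ positions. Since
$e_L$ is at most the number of damaged digits, \eqref{eq:rho} gives
\[
e_L\le\frac{8\eta n}{\rho S}\le32\,\eta\,QN_L=32\,\eta\,Q\,(2k)^Lm.
\]
Now apply the maps $\Dec$ for rounds $L,\dots,1$. Each is in $\AC$, because
it finds first occurrences and adds $k=O(1)$ numbers of $O(\log n)$ bits. Let
$e_i$ be the number of errors in the resulting estimate of $w^{(i)}$.
Theorem~\ref{thm:shuffle}(ii) gives $e_{i-1}\le H_i+2e_i$. Hence
$e_0\le2^L(H_1+\dots+H_L+e_L)$, which implies~\eqref{eq:errors}.
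\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Let $\mu_b$ be the distribution of the shares for $w^{(0)}=(b,\dots,b)$.
Part~(i) follows from Proposition~\ref{prop:private} and~\eqref{eq:sizes},
and part~(ii) from Lemma~\ref{lem:dealer}. For part~(iii), put
\[
\eta=\frac1{192\,Q\,(4k)^L}.
\]
Every execution satisfies $H_i\le d=m/S^3$ for all $i$. The
bound~\eqref{eq:errors} is therefore at most
\[
\frac{2^LLm}{S^3}+\frac m6\le\frac m3.
\]
Thus at least two thirds of the bits produced by the circuit of
Lemma~\ref{lem:decoder} equal $b$. A final application of
Fact~\ref{fact:ajtai}, with $\alpha=1/3$ and $\beta=2/3$, recovers $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Pad the secret to $d$ bits, and repeat each bit $S^3$ times to obtain
$w^{(0)}\in\zo^m$. Run the dealer of Lemma~\ref{lem:dealer}, and output $0^n$
if it aborts. The probability of aborting does not depend on the secret, so
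Proposition~\ref{prop:private} gives perfect $d$-privacy.

To reconstruct, apply the circuit of Lemma~\ref{lem:decoder}, and then apply
Fact~\ref{fact:ajtai} to each group of $S^3$ bits. By \eqref{eq:errors} with
$\eta=0$, this recovers the whole secret whenever the dealer does not abort
and $H_i\le S^3/(3L2^L)$ for all $i$. In every round, $\epsilon N\le1/2$ by
\eqref{eq:lengths} and~\eqref{eq:epsbound}. Lemma~\ref{lem:cap}(ii) therefore
bounds the error probability by
\[
2^{-n}+L\cdot2^{-S^3/(3L2^L)}=\exp(-n^{\Omega(1)}).\qedhere
\]
\end{proof}

\end{document}
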